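\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theo}{Theorem}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rmq}{Remark}

\numberwithin{equation}{section}

\title[Recurrence forces collapse]{Recurrence forces collapse for random walks in i.i.d. random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the transience of random walks in i.i.d. random environment on $\Z^d$, with no assumption of small disorder, symmetry or uniform ellipticity. We bound the probability of a late return in terms of the additive doubling of the range. For bounded jumps, it follows that the walk is transient as soon as its first $n$ sites spread over a distance $n^{1/d}(\log n)^{1+\epsilon}$, which exceeds the trivial bound only by a logarithmic factor. A recurrent walk must therefore nearly fill its convex hull, and in dimension $d\geq3$ any non-degenerate annealed central limit theorem implies transience. For unbounded jumps, we prove that every such walk is transient when its mean step has a power tail of index $s<d$. This is optimal for $d\leq2$, and includes walks of finite variance for $d\geq3$.
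\end{abstract}

\maketitle

\section{Introduction}

Recurrence of random walks in i.i.d. random environment (RWRE) is decided in dimension one by Solomon's criterion (\cite{Solomon}). In higher dimension, the directional $0-1$ law and the ballisticity of directionally transient walks have recently been established (\cite{OAI1}, \cite{OAI2}, see also \cite{RRSW}). Much less is known about walks that are not transient in a direction. In particular, Kalikow's question whether every elliptic RWRE is transient in dimension $d\geq3$ is open (see \cite{Kalikow}, \cite{DR}).

Outside the directionally transient case, the answer is known to be positive for a few classes. The main ones are small isotropic perturbations of the simple random walk (\cite{BZ}, \cite{SZ}, \cite{BB}, following \cite{BK}), balanced environments (\cite{GZ}) and Dirichlet environments (\cite{S2}). Each proof uses a feature of its class: a small parameter, a martingale, or an invariance by time reversal. Even a central limit theorem was not known to be sufficient, since a Markov chain can travel far and still be led back to its starting point. The usual tools for excluding this, such as flows and Nash inequalities, require control of an invariant measure. For Dirichlet environments this control is given by Sabot (\cite{S}) and, after a time change, by Bouchet (\cite{Bouchet}). It is not available in general.

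In this paper, we give a transience criterion that holds for all i.i.d. environments and involves only the annealed shape of the range. It shows that a walk with bounded jumps can be recurrent only if it \emph{collapses}: for infinitely many $n$, its first $n$ sites must occupy a proportion at least $(\log n)^{-d-\epsilon}$ of their convex hull. This is a rigorous form of the principle, familiar in physics since de Gennes (\cite{dG}), that recurrence requires compact exploration. In dimension $d\geq3$ there is thus no recurrent diffusive phase, and no recurrent phase with a displacement exponent larger than $1/d$.

When the mean step has a power tail of index $s<d$, we verify the criterion whatever the disorder, and obtain transience with no further hypothesis. We do not settle Kalikow's question for nearest-neighbour walks: we reduce it to excluding collapse.

The proof is short. Two walks in the same environment behave independently until they meet, a fact used for instance in \cite{ZM} and \cite{BS}. Passing to the complement, we compute exactly how many loops of the environment a walk meets on average. A maximal inequality then shows that it cannot meet many more loops than it visits sites. Sumset inequalities turn this into a geometric statement.

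\section{Definitions and statement of the results}

Let $d\geq1$. We write $\Vert x\Vert$ for the $L_1$-norm of $x$, and $|A|$ for the cardinality of a set $A$. For $A,B\subset\Z^d$, we set $A\pm B=\{a\pm b,\ a\in A,\ b\in B\}$.

An environment is a stochastic matrix $\omega=(\omega(x,y))_{x,y\in\Z^d}$. We denote by $P_x^\omega$ the law of the Markov chain $(Z_k)$ with transition matrix $\omega$ started at $x$. The environment has a law $\P$ under which the probability vectors $\omega(x,x+\cdot)$, $x\in\Z^d$, are i.i.d. The annealed law is $\P_x(\cdot)=\E[P_x^\omega(\cdot)]$, with expectation $\E_x$. We say that the jumps are bounded by $b$ if a.s. $\omega(0,x)=0$ for $\Vert x\Vert>b$.

Our only standing assumption is that
\begin{equation}\label{infinite}
\text{the walk visits infinitely many sites, } \P_0\text{-a.s.}
\end{equation}
It holds as soon as $\omega(0,e)>0$ a.s. for one vector $e\neq0$, and so for every elliptic environment. The walk is called transient if, $\P_0$-a.s., it visits each site finitely many times.

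We measure time by the number of sites discovered. For $n\geq1$, let
\[ \tau_n=\inf\{k\geq0,\ |\{Z_0,\dots,Z_k\}|=n\},\qquad R_n=\{Z_0,\dots,Z_{\tau_n}\}. \]
Thus $R_n$ is the set of the first $n$ distinct sites visited, and it contains $Z_0,\dots,Z_{n-1}$. This clock ignores the time lost in traps. The doubling constant of the range is
\[ K_n=\frac1n\,\inf\big\{\E_0\,|R_{2n}-A|,\ A\subset\Z^d,\ |A|=n\big\}. \]
We always have $2\leq K_n\leq 2n$. All our results come from the following inequality.

\begin{theo}\label{th1}
For all $n\geq1$ and $z\in\Z^d$,
\[ \P_0\big(Z_k=z\text{ for some }k\in[\tau_n,\tau_{2n}]\big)\leq\frac{10\log K_n}{K_n}. \]
In particular, the walk is transient if
\begin{equation}\label{test}
\sum_{j\geq0}\frac{\log K_{2^j}}{K_{2^j}}<+\infty .
\end{equation}
\end{theo}

For bounded jumps, $K_n$ is controlled by the linear size of the range. We measure this size either by the volume of the convex hull or by the smallest mean width:
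\[ V_n=\E_0\big[\vol(\conv R_n)^{1/d}\big],\qquad W_n=\inf_{l}\ \E_0\Big[\max_{x\in R_n}|x\cdot l|\Big], \]
where $l$ runs over the Euclidean unit sphere. We set $L_n=\max(V_n,W_n)$.

\begin{theo}\label{th2}
Suppose that the jumps are bounded by $b$. There is $c>0$, depending only on $d$ and $b$, such that $K_n\geq c\,n^{-1/d}L_n$ for all $n$. Consequently, the walk is transient if, for some $\epsilon>0$,
\begin{equation}\label{spread}
\liminf_{n\to+\infty}\frac{L_n}{n^{1/d}(\log n)^{1+\epsilon}}>0 .
\end{equation}
\end{theo}

\begin{rmq}
Any $n$ lattice points that do not lie in a hyperplane have a convex hull of volume at least $(n-d)/d!$. Condition \eqref{spread} therefore asks only for a logarithmic gain over a deterministic bound. Some logarithm is needed: the planar simple random walk is recurrent, and $L_n\geq c\,n^{1/2}(\log n)^{1/2}$ for this walk, because $\tau_n$ is of order $n\log n$ (\cite{DE}).
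\end{rmq}

We call $\P$ isotropic if it is invariant under permutations and sign changes of the coordinates.

\begin{corollary}[Transience or collapse]\label{collapse}
Suppose that the jumps are bounded and that the walk is not transient. Then, for all $\epsilon>0$:
\begin{itemize}
\item[i)] $\P_0$-a.s.,
\[ \liminf_{n\to+\infty}\frac{\vol(\conv R_n)}{n\,(\log n)^{d+\epsilon}}=0 . \]
\item[ii)] If $\P$ is isotropic, then $\P_0$-a.s.,
\[ \liminf_{n\to+\infty}\frac{\max_{k<n}\Vert Z_k\Vert}{n^{1/d}(\log n)^{1+\epsilon}}=0 . \]
\end{itemize}
\end{corollary}

Transience can now be read from a scaling limit. Neither a rate of convergence nor a quenched estimate is required.

\begin{corollary}\label{clt}
Suppose that the jumps are bounded and that, under $\P_0$, $(Z_n-m_n)/a_n$ converges in law to a distribution that is not supported by an affine hyperplane. Here $m_n\in\R^d$ and $a_n$ are deterministic, and $a_n\geq n^{1/d}(\log n)^{1+\epsilon}$ for some $\epsilon>0$ and all large $n$. Then the walk is transient.

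In particular, for $d\geq3$, a non-degenerate annealed central limit theorem implies transience.
\end{corollary}

\begin{rmq}
Since $L_n$ is non-decreasing, a sparse set of scales is enough. Condition \eqref{spread} holds if $L_{n_k}\geq n_k^\nu$ along an increasing sequence with $n_{k+1}\leq n_k^a$, for some $a<\nu d$.
\end{rmq}

\begin{rmq}\label{dependent}
Theorems \ref{th1} and \ref{th2} and both corollaries also hold for stationary, uniformly elliptic, nearest-neighbour environments with a finite range of dependence. Only the constant $10$ changes. This is proved at the end of section \ref{sec3}.
\end{rmq}

For unbounded jumps, condition \eqref{test} can be checked on the mean step $p(x)=\E[\omega(0,x)]$ alone. For $v\geq1$, let
\[ \theta(v)=\inf\Big\{\sum_{x\notin F}p(x),\ F\subset\Z^d,\ |F|\leq v\Big\}. \]

\begin{theo}\label{tails}
Suppose that $\theta(v)\geq(\log v)^{2+\epsilon}/v$ for some $\epsilon>0$ and all large $v$. Then the walk is transient. This is the case if, for some $c>0$ and $0<s<d$,
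\[ \E[\omega(0,x)]\geq c\,\Vert x\Vert^{-d-s}\qquad\text{for }\Vert x\Vert\text{ large enough}. \]
\end{theo}

\begin{rmq}
For $d=1,2$, the condition $s<d$ is optimal: the homogeneous walk with $p(x)$ proportional to $\Vert x\Vert^{-2d}$, $x\neq0$, is recurrent by the Chung--Fuchs criterion (\cite{Spitzer}). For $d\geq3$, the theorem covers steps with finite moments of all orders smaller than $d$.

No lower bound on $\omega(0,x)$ itself is assumed. For example, start from any elliptic nearest-neighbour environment, and give a single long edge of suitable random length and direction to an arbitrarily small proportion of the sites. The resulting walk is transient. The theorem also applies to Dirichlet environments with summable weights $\alpha_x\geq c\Vert x\Vert^{-d-s}$, however small $c$ is.
\end{rmq}

\section{Proof of theorem \ref{th1}}\label{sec3}

Fix $n$ and $z$, and write $K=K_n$. By \eqref{infinite} and translation invariance, for $\P$-a.e. $\omega$, all the times $\tau_m$ are $P_x^\omega$-a.s. finite for every $x$. We only consider such environments.

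A path is a finite sequence $\sigma=(\sigma_0,\dots,\sigma_m)$ of sites. We write $[\sigma]$ for its set of sites and $x+\sigma$ for its translate by $x$, and we set
\[ \omega_\sigma=\prod_{i=1}^m\omega(\sigma_{i-1},\sigma_i),\qquad \mu(\sigma)=\E[\omega_\sigma]. \]

The first lemma says that the walk meets the translates of a path, counted with their weights, exactly as often as if they lived in an independent environment.

\begin{lemma}\label{count}
For every path $\sigma$,
\[ \sum_{x\in\Z^d}\E\Big[\omega_{x+\sigma}\,P_0^\omega\big(R_{2n}\cap(x+[\sigma])\neq\emptyset\big)\Big]=\mu(\sigma)\,\E_0\,\big|R_{2n}-[\sigma]\big| . \]
\end{lemma}

\begin{proof}
Let $D=x+[\sigma]$. The probability $P_0^\omega(R_{2n}\cap D=\emptyset)$ is a sum of weights of paths that avoid $D$. It is thus a function of the rows $\omega(y,\cdot)$, $y\notin D$. The weight $\omega_{x+\sigma}$ is a function of the rows $\omega(y,\cdot)$, $y\in D$. These two variables are therefore independent. As
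\[ P_0^\omega(R_{2n}\cap D\neq\emptyset)=1-P_0^\omega(R_{2n}\cap D=\emptyset), \]
we get
\[ \E\big[\omega_{x+\sigma}\,P_0^\omega(R_{2n}\cap D\neq\emptyset)\big]=\mu(\sigma)\,\P_0(R_{2n}\cap D\neq\emptyset)=\mu(\sigma)\,\P_0\big(x\in R_{2n}-[\sigma]\big). \]
It remains to sum over $x$.
\end{proof}

The second lemma is a maximal inequality of Doob's type. It bounds the number of sites that are easy to reach from at least one point of the range. For a finite non-empty set $S$ and a site $u$, let
\[ M^\omega(S,u)=\max_{y\in S}P_y^\omega(u\in R_{2n}). \]

\begin{lemma}\label{maximal}
For all $t\in\,]0,1]$,
\[ \sum_{u\in\Z^d}P_0^\omega\big(M^\omega(R_{2n},u)\geq t\big)\leq\frac{4n}{t}. \]
\end{lemma}

\begin{proof}
Fix $u$, and let $T$ be the hitting time of the set $\{y,\ P_y^\omega(u\in R_{2n})\geq t\}$. The event $\{M^\omega(R_{2n},u)\geq t\}$ is the event $\{T\leq\tau_{2n}\}$. Given this event, the strong Markov property shows that, with probability at least $t$, $u$ is one of the first $2n$ distinct sites of $(Z_{T+k})_{k\geq0}$. In that case $u\in R_{4n}$, because at most $2n$ sites are visited up to time $T$. Hence
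\[ t\,P_0^\omega\big(M^\omega(R_{2n},u)\geq t\big)\leq P_0^\omega(u\in R_{4n}), \]
and the sum over $u$ of the right-hand side is $4n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th1}]
Let $\rho=\inf\{k\geq\tau_n,\ Z_k=Z_0+z\}$. We want to bound $q=\P_0(\rho\leq\tau_{2n})$. Let $\mathcal L$ be the countable set of paths from $0$ that are values of $(Z_0,\dots,Z_\rho)$ on the event $\{\rho\leq\tau_{2n}\}$. For $z=0$, these paths are loops. We have
\[ q=\sum_{\sigma\in\mathcal L}\mu(\sigma),\qquad\text{and}\qquad |[\sigma]|\geq n\ \text{ for all }\sigma\in\mathcal L . \]
We estimate from below and from above the mean weight of the translates of these paths that the walk meets,
\[ N=\sum_{\sigma\in\mathcal L}\ \sum_{x\in\Z^d}\E\Big[\omega_{x+\sigma}\,P_0^\omega\big(R_{2n}\cap(x+[\sigma])\neq\emptyset\big)\Big]. \]
All the terms are non-negative, so sums and expectations can be exchanged freely.

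\smallskip
\textbf{Step 1: lower bound.}
Each set $[\sigma]$ contains a set of cardinality $n$. Lemma \ref{count} and the definition of $K$ give
\begin{equation}\label{lower}
N=\sum_{\sigma\in\mathcal L}\mu(\sigma)\,\E_0\,\big|R_{2n}-[\sigma]\big|\geq q\,nK .
\end{equation}

\smallskip
\textbf{Step 2: upper bound.}
Fix $\omega$, a site $x$ and a finite non-empty set $S$. Let $H_S=\inf\{k\geq0,\ Z_k\in S\}$, and set
\[ I^\omega(x,S)=P_x^\omega(R_{2n}\cap S\neq\emptyset)=P_x^\omega(H_S\leq\tau_{2n}). \]
By definition of $\mathcal L$,
\[ \sum_{\sigma\in\mathcal L}\omega_{x+\sigma}\1_{\{S\cap(x+[\sigma])\neq\emptyset\}}=P_x^\omega(H_S\leq\rho\leq\tau_{2n}). \]
On the last event, the piece of trajectory between times $H_S$ and $\rho$ has at most $2n$ distinct sites, and it ends at $x+z$. The strong Markov property at time $H_S$ gives
\[ P_x^\omega(H_S\leq\rho\leq\tau_{2n})\leq I^\omega(x,S)\,M^\omega(S,x+z). \]
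We now take for $S$ the set $R_{2n}$ of the walk started at $0$, and obtain
\[ N\leq\sum_{x\in\Z^d}\E\Big[E_0^\omega\big[I^\omega(x,R_{2n})\,M^\omega(R_{2n},x+z)\big]\Big]. \]
Let $\delta\in\,]0,1[$. For all $I,M\in[0,1]$,
\[ IM\leq\delta I+(M-\delta)_+=\delta I+\int_\delta^1\1_{\{M\geq t\}}\,dt . \]
With lemma \ref{maximal}, this yields
\begin{equation}\label{upper}
N\leq\delta J+4n\log\frac1\delta,\qquad\text{where }J=\sum_{x\in\Z^d}\E\Big[E_0^\omega\big[I^\omega(x,R_{2n})\big]\Big].
\end{equation}

\smallskip
\textbf{Step 3: estimate of $J$.}
Let $\mathcal W$ be the set of paths from $0$ that are values of $(Z_0,\dots,Z_{\tau_{2n}})$. We have
\[ I^\omega(x,S)=\sum_{\sigma\in\mathcal W}\omega_{x+\sigma}\1_{\{S\cap(x+[\sigma])\neq\emptyset\}}. \]
A second application of lemma \ref{count} gives
\[ J=\sum_{\sigma\in\mathcal W}\mu(\sigma)\,\E_0\,\big|R_{2n}-[\sigma]\big|=E\,|S-S'|, \]
where $S$ and $S'$ are independent copies of $R_{2n}$ under $\P_0$.

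For every finite set $A$, Ruzsa's triangle inequality (see \cite{TV}) states that
\[ |A|\,|S-S'|\leq|S-A|\,|S'-A| . \]
Indeed, fix a representation $u=s_u-s_u'$ of each $u\in S-S'$. Then the map $(a,u)\mapsto(s_u-a,s_u'-a)$ is injective. For $|A|=n$, taking expectations gives $nJ\leq(\E_0|R_{2n}-A|)^2$. The infimum over $A$ gives
\begin{equation}\label{J}
J\leq nK^2 .
\end{equation}

\smallskip
\textbf{Conclusion.}
We combine \eqref{lower}, \eqref{upper} and \eqref{J} with $\delta=K^{-2}$. As $K\geq2$,
\[ qK\leq1+8\log K\leq10\log K, \]
which is the announced inequality.

Suppose now that \eqref{test} holds. The intervals $[\tau_{2^j},\tau_{2^{j+1}}]$, $j\geq0$, are a.s. bounded and cover all times. By the Borel--Cantelli lemma, each site is a.s. visited during only finitely many of them. The walk is therefore transient.
\end{proof}

\begin{proof}[Proof of remark \ref{dependent}]
Suppose that $\P$ is stationary, that all nearest-neighbour transition probabilities are at least $\eta>0$, and that the rows indexed by two sets at distance greater than an integer $r$ are independent. Let $B=\{x\in\Z^d,\ \Vert x\Vert\leq r\}$. We repeat the proof, replacing the range $R_{2n}$ of the walk started at $0$ by $R_{2n}+B$.

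Lemma \ref{count} holds with the same proof, and \eqref{lower} follows since $R_{2n}\subset R_{2n}+B$. In lemma \ref{maximal}, let $T$ be the first time at which the walk is within distance $r$ of the set considered. From there it follows a given path to this set, of at most $r$ steps, with probability at least $\eta^r$. The bound $4n/t$ thus becomes $\eta^{-r}(4n+r)/t$. Finally $J=E|S+B-S'|\leq|B|\,nK^2$. We obtain
\[ qK\leq|B|+2\eta^{-r}(4+r)\log K . \]
The proofs of section \ref{sec4} use the independence of the environment only through theorem \ref{th1}.
\end{proof}

\section{Proof of theorem \ref{th2} and corollaries \ref{collapse} and \ref{clt}}\label{sec4}

We need to bound $|R_{2n}-A|$ from below for an arbitrary set $A$. This is the purpose of the following deterministic lemma, proved in the appendix. Connectedness refers to the nearest-neighbour graph.

\begin{lemma}\label{sumset}
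Let $A\subset\Z^d$ be finite and non-empty. For $i=1,\dots,d$, let $B_i\subset\Z^d$ be a finite connected set containing $0$, and let $v_i\in B_i$. Then
\[ \prod_{i=1}^d|B_i-A|\geq|A|^{d-1}\,|\det(v_1,\dots,v_d)| . \]
\end{lemma}

\begin{proof}[Proof of theorem \ref{th2}]
Let $Q=[-b,b]^d\cap\Z^d$, and fix $A$ with $|A|=n$. If $S$ is a possible value of $R_{2n}$, then $S+Q$ is connected, it contains $S$, and $|S+Q-A|\leq|Q|\,|S-A|$. So, for all possible values $S_1,\dots,S_d$ of $R_{2n}$ and all $v_i\in S_i$, lemma \ref{sumset} gives
\begin{equation}\label{det}
\prod_{i=1}^d|S_i-A|\geq|Q|^{-d}\,n^{d-1}\,|\det(v_1,\dots,v_d)| .
\end{equation}

\smallskip
\textbf{Bound by the volume.}
Take all the $S_i$ equal to $R_{2n}$, and choose $v_1,\dots,v_d\in R_{2n}$ so that $\Delta=|\det(v_1,\dots,v_d)|$ is maximal. If $\Delta=0$, then $R_{2n}$ lies in a hyperplane. Otherwise, by Cramer's rule, the coordinates of each point of $R_{2n}$ in the basis $(v_i)$ belong to $[-1,1]$. In both cases $\vol(\conv R_{2n})\leq2^d\Delta$. Taking the $d$-th root and then the expectation in \eqref{det}, we get
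\[ \E_0\,|R_{2n}-A|\geq\frac{1}{2|Q|}\,n^{1-1/d}\,V_n . \]

\smallskip
\textbf{Bound by the width.}
Take for $S_1,\dots,S_d$ independent copies of $R_{2n}$ under $\P_0$. We choose the $v_i$ one after the other. Let $l_i$ be a unit vector orthogonal to $v_1,\dots,v_{i-1}$ and depending only on them, and let $v_i\in S_i$ maximize $|v_i\cdot l_i|$. The distance from $v_i$ to the span of $v_1,\dots,v_{i-1}$ is at least $|v_i\cdot l_i|$, so that
\[ |\det(v_1,\dots,v_d)|\geq\prod_{i=1}^d|v_i\cdot l_i| . \]
Given $S_1,\dots,S_{i-1}$, the conditional expectation of $|v_i\cdot l_i|$ is at least $W_n$. The product therefore has expectation at least $W_n^d$. Taking the expectation and then the $d$-th root in \eqref{det}, we get
\[ \E_0\,|R_{2n}-A|\geq\frac{1}{|Q|}\,n^{1-1/d}\,W_n . \]

\smallskip
The two bounds give $K_n\geq c\,n^{-1/d}L_n$ with $c=1/(2|Q|)$. Under \eqref{spread}, there is then $c'>0$ such that $K_{2^j}\geq c'j^{1+\epsilon}$ for large $j$. As $(\log K)/K$ is decreasing for $K\geq e$, condition \eqref{test} holds, and theorem \ref{th1} gives transience.
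\end{proof}

\begin{proof}[Proof of corollary \ref{collapse}]
If the walk is not transient, theorem \ref{th2} shows that for all $\epsilon>0$,
\begin{equation}\label{liminf}
\liminf_{n\to+\infty}\frac{L_n}{n^{1/d}(\log n)^{1+\epsilon}}=0 .
\end{equation}
Since $V_n\leq L_n$, Fatou's lemma gives
\[ \liminf_{n\to+\infty}\frac{\vol(\conv R_n)^{1/d}}{n^{1/d}(\log n)^{1+\epsilon/d}}=0,\qquad\P_0\text{-a.s.}, \]
which is i).

Suppose that $\P$ is isotropic, and let $(e_i)$ be the canonical basis. Given a unit vector $l$, choose $i$ such that $|l\cdot e_i|\geq d^{-1/2}$, and let $l'=l-2(l\cdot e_i)e_i$. The variables $\max_{R_n}|x\cdot l|$ and $\max_{R_n}|x\cdot l'|$ have the same law, and their sum is at least $2d^{-1/2}\max_{R_n}|x\cdot e_i|$. The law of this last maximum does not depend on $i$. Hence
\[ W_n\geq d^{-3/2}\,\E_0\Big[\max_{x\in R_n}\Vert x\Vert\Big]\geq d^{-3/2}\,\E_0\Big[\max_{k<n}\Vert Z_k\Vert\Big], \]
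and ii) follows from \eqref{liminf} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of corollary \ref{clt}]
Let $Z_n'$ be an independent copy of $Z_n$, and let $Y,Y'$ be independent variables with the limit law. If unit vectors $l_n$ converge to $l$ along a subsequence, then along this subsequence
\[ E\Big[1\wedge\frac{|(Z_n-Z_n')\cdot l_n|}{a_n}\Big]\longrightarrow E\big[1\wedge|(Y-Y')\cdot l|\big]. \]
The limit is positive, because $Y\cdot l$ is not a.s. constant. By compactness of the sphere, there is $c>0$ such that, for all large $n$ and all unit vectors $l$,
\[ 2\,\E_0|Z_n\cdot l|\geq E|(Z_n-Z_n')\cdot l|\geq c\,a_n . \]
As $Z_n\in R_{n+1}$, we get $W_{n+1}\geq c\,a_n/2$. Condition \eqref{spread} is satisfied.
\end{proof}

\section{Proof of theorem \ref{tails}}

Under the annealed law, the first step out of a new site has law $p$. We use only these steps, so it does not matter whether the walk later undoes them.

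Fix $A$ with $|A|=n$. For $i\geq1$, set
\[ U_i=R_i-A,\qquad x_i=Z_{\tau_i},\qquad \xi_i=Z_{\tau_i+1}-Z_{\tau_i}, \]
and let $\mathcal F_i$ be the $\sigma$-field generated by $(Z_0,\dots,Z_{\tau_i})$. The weight of this piece of trajectory does not involve the row $\omega(x_i,\cdot)$. So, under $\P_0$, the conditional law of $\xi_i$ given $\mathcal F_i$ is $p$.

Since $x_i+\xi_i\in R_{i+1}$, the set $U_{i+1}$ contains $U_i$ and $x_i+\xi_i-A$. Therefore
\[ \E_0\big[\,|U_{i+1}|-|U_i|\ \big|\ \mathcal F_i\big]\geq\sum_{a\in A}\P_0\big(\xi_i\notin U_i+a-x_i\ \big|\ \mathcal F_i\big)\geq n\,\theta(|U_i|). \]
Let $m=\E_0|U_{2n}|$, so that $2n\leq m\leq2n^2$. For $i\leq2n$, Markov's inequality gives $\P_0(|U_i|\leq2m)\geq1/2$. As $\theta$ is non-increasing, summing over $i=1,\dots,n$ gives, for $n$ large enough independently of $A$,
\[ m\geq\frac{n^2}{2}\,\theta(2m)\geq\frac{n^2(\log n)^{2+\epsilon}}{4m}. \]
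Taking the infimum over $A$, we obtain $K_n\geq\frac12(\log n)^{1+\epsilon/2}$. Condition \eqref{test} holds, and the walk is transient.

Suppose finally that $p(x)\geq c\Vert x\Vert^{-d-s}$ for large $\Vert x\Vert$. There is a constant $C$ such that, for large $v$, the shell $\{Cv^{1/d}\leq\Vert x\Vert\leq2Cv^{1/d}\}$ contains at least $2v$ sites. A set of cardinality at most $v$ misses at least $v$ of them. Hence
\[ \theta(v)\geq c\,v\,(2Cv^{1/d})^{-d-s}=c\,(2C)^{-d-s}\,v^{-s/d}. \]
For $s<d$, this exceeds $(\log v)^3/v$ when $v$ is large, and the first part applies. \qed

\appendix
\section{Proof of lemma \ref{sumset}}

We may assume that $v_1,\dots,v_d$ are linearly independent. We bound the cardinality of $\Sigma=B_1+\dots+B_d$ from below and from above. The lower bound is a quantitative lattice version of the known fact that a sum of $d$ continua extending in independent directions has non-empty interior (see \cite{BJJ}).

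\smallskip
\textbf{Lower bound.}
Let $\gamma_i:[0,1]\to\R^d$ be a continuous parametrization of a path from $0$ to $v_i$ made of lattice edges with both ends in $B_i$. Extend it to $\R$ by $\gamma_i(t+1)=\gamma_i(t)+v_i$, and define
\[ F(t_1,\dots,t_d)=\gamma_1(t_1)+\dots+\gamma_d(t_d). \]
Let $G$ be the matrix with columns $v_1,\dots,v_d$. Then $F(t)=Gt+g(t)$, where $g$ is continuous and $\Z^d$-periodic, hence bounded.

For any $y\in\R^d$, the map $t\mapsto G^{-1}(y-g(t))$ is continuous and has bounded image. By Brouwer's theorem it has a fixed point $t$, and then $F(t)=y$. So $F$ is onto. As $F(t+k)=F(t)+Gk$ for $k\in\Z^d$, the translates of the compact set $F([0,1]^d)$ by the lattice $G\Z^d$ cover $\R^d$. It follows that
\[ \vol F([0,1]^d)\geq|\det G| . \]

On the other hand, $F([0,1]^d)$ is the finite union of the sets $I_1+\dots+I_d$, where $I_i$ is an edge of the $i$-th path. Such a set has volume zero unless the $d$ edges are parallel to $d$ different axes. In that case it is a cube $u+[0,1]^d$ with $u\in\Sigma$. Hence $\vol F([0,1]^d)\leq|\Sigma|$, and
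\begin{equation}\label{sigmalow}
|\Sigma|\geq|\det(v_1,\dots,v_d)| .
\end{equation}

\smallskip
\textbf{Upper bound.}
We use Ruzsa's form of Pl\"unnecke's inequality for different summands (\cite{Ruzsa}, see also \cite{GMR}). It reads as follows. Let $A',B_1,\dots,B_d$ be finite non-empty subsets of a commutative group, with $|A'+B_i|=\lambda_i|A'|$. Then there is a non-empty set $X\subset A'$ such that
\[ |X+B_1+\dots+B_d|\leq\lambda_1\cdots\lambda_d\,|X| . \]
We apply it to $A'=-A$. Since $|\Sigma|\leq|X+\Sigma|$ and $|X|\leq|A|$, we get
\[ |\Sigma|\leq|A|^{1-d}\prod_{i=1}^d|B_i-A| . \]
Together with \eqref{sigmalow}, this proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{BJJ} Banakh, T.; Jab{\l}o\'nska, E.; Jab{\l}o\'nski, W.; \textit{The continuity of additive and convex functions which are upper bounded on non-flat continua in $\R^n$}. Topol. Methods Nonlinear Anal. 54 (2019), 247--256.

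\bibitem{BB} Baur, E.; Bolthausen, E.; \textit{Exit laws from large balls of (an)isotropic random walks in random environment}. Ann. Probab. 43 (2015), 2859--2948.

\bibitem{BS} Bolthausen, E.; Sznitman, A.-S.; \textit{On the static and dynamic points of view for certain random walks in random environment}. Methods Appl. Anal. 9 (2002), 345--375.

\bibitem{BZ} Bolthausen, E.; Zeitouni, O.; \textit{Multiscale analysis of exit distributions for random walks in random environments}. Probab. Theory Related Fields 138 (2007), 581--645.

\bibitem{Bouchet} Bouchet, \'E.; \textit{Sub-ballistic random walk in Dirichlet environment}. Electron. J. Probab. 18 (2013), no. 58. arXiv:1205.5709.

\bibitem{BK} Bricmont, J.; Kupiainen, A.; \textit{Random walks in asymmetric random environments}. Comm. Math. Phys. 142 (1991), 345--420.

\bibitem{dG} de Gennes, P.-G.; \textit{Kinetics of diffusion-controlled processes in dense polymer systems. I. Nonentangled regimes}. J. Chem. Phys. 76 (1982), 3316--3321.

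\bibitem{DR} Drewitz, A.; Ram\'irez, A. F.; \textit{Selected topics in random walk in random environment}. arXiv:1309.2589.

\bibitem{DE} Dvoretzky, A.; Erd\H{o}s, P.; \textit{Some problems on random walk in space}. Proc. Second Berkeley Symposium on Mathematical Statistics and Probability (1951), 353--367.

\bibitem{GZ} Guo, X.; Zeitouni, O.; \textit{Quenched invariance principle for random walks in balanced random environment}. Probab. Theory Related Fields 152 (2012), 207--230.

\bibitem{GMR} Gyarmati, K.; Matolcsi, M.; Ruzsa, I. Z.; \textit{Pl\"unnecke's inequality for different summands}. Building bridges, 309--320, Bolyai Soc. Math. Stud. 19, Springer, 2008.

\bibitem{Kalikow} Kalikow, S. A.; \textit{Generalized random walk in a random environment}. Ann. Probab. 9 (1981), 753--768.

\bibitem{OAI1} OpenAI; \textit{A directional zero--one law under strict ellipticity}. Preprint, 2026, github.com/openai/math.

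\bibitem{OAI2} OpenAI; \textit{Directional transience implies ballisticity}. Preprint, 2026, github.com/openai/math.

\bibitem{RRSW} Ram\'irez, A. F.; Rolla, L.; Sabot, C.; Weng, W.; \textit{Local geometry of large deviations near the origin of random walks in random environment}. arXiv:2612.31284.

\bibitem{Ruzsa} Ruzsa, I. Z.; \textit{An application of graph theory to additive number theory}. Scientia Ser. A 3 (1989), 97--109.

\bibitem{S2} Sabot, C.; \textit{Random walks in random Dirichlet environment are transient in dimension $d\geq3$}. Probab. Theory Related Fields 151 (2011), 297--317.

\bibitem{S} Sabot, C.; \textit{Random Dirichlet environment viewed from the particle in dimension $d\geq3$}. Ann. Probab. 41 (2013), 722--743.

\bibitem{Solomon} Solomon, F.; \textit{Random walks in a random environment}. Ann. Probab. 3 (1975), 1--31.

\bibitem{Spitzer} Spitzer, F.; \textit{Principles of random walk}. Second edition. Springer, 1976.

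\bibitem{SZ} Sznitman, A.-S.; Zeitouni, O.; \textit{An invariance principle for isotropic diffusions in random environment}. Invent. Math. 164 (2006), 455--567.

\bibitem{TV} Tao, T.; Vu, V.; \textit{Additive combinatorics}. Cambridge University Press, 2006.

\bibitem{ZM} Zerner, M. P. W.; Merkl, F.; \textit{A zero-one law for planar random walks in random environment}. Ann. Probab. 29 (2001), 1716--1732.

\end{thebibliography}

\end{document}
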